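\documentclass[twocolumn]{article}
\usepackage{amsmath,bm}

\title{Two Thermal Lengths in Spin Gap Systems with Non-magnetic Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The low-temperature behavior of the randomly depleted Heisenberg ladder is derived from the non-linear $\sigma$ model with random Berry phases. The specific heat and the staggered susceptibility are controlled by two different lengths. When $C\sim T^{2\alpha}$, the staggered susceptibility diverges as $T^{-1-2\alpha/(1-\alpha)}$, faster than the law $T^{-1-2\alpha}$ proposed earlier. The magnon problem with random Berry phases and power-law distributed couplings is solved in closed form. This gives both amplitudes, a universal relation between them, and the leading quantum correction to the susceptibility.

\medskip\noindent
KEYWORDS: Heisenberg ladder, random spin chain, Berry phase, staggered susceptibility
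\end{abstract}

Quantum antiferromagnets with a spin gap are very sensitive to non-magnetic impurities. In a two-leg ladder every vacancy frees a local moment, and light Zn doping is enough to produce antiferromagnetic long-range order (AFLRO)~\cite{Azuma}. Sigrist and Furusaki showed that these moments form a chain whose couplings are random in sign and magnitude, the random-exchange Heisenberg model (REHM)~\cite{SF}. Nagaosa {\it et al.}\ traced this to random Berry phases in the non-linear $\sigma$ model~\cite{NFSF}. Using the decimation results of Westerberg {\it et al.}~\cite{West}, they concluded that the specific heat and the staggered susceptibility behave as $C\sim T^{2\alpha}$ and $\chi(Q,T)\sim T^{-1-2\alpha}$, with the numerical estimate $\alpha\approx0.22$. Later simulations did not indicate an ordered ground state~\cite{Fri,Hik}, and the thermodynamics has also been studied by modified spin-wave theory~\cite{Wan}. More recently Fava {\it et al.}\ found that the ground state is ordered, at least for large spin $S$~\cite{FJN}, with spin waves of dynamical exponent $z=3/2$~\cite{SP}. On the other hand, Li {\it et al.}\ measured larger, distribution-dependent values of $z$ for $S=\frac12$, and argued against order~\cite{LSS}.

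In this paper we obtain the low-temperature thermodynamics analytically, including the singular coupling distributions that occur in the lightly depleted ladder. The weak links of the chain are characterized by an exponent $0<\mu\le1$. We find
\begin{equation}
\chi(Q,T)\sim T^{-1-\mu},\quad C\sim T^{2\alpha},\quad
\alpha=\frac{\mu}{2+\mu},
\label{eq:exponents}
\end{equation}
so that the law of ref.~\cite{NFSF} is replaced by
\begin{equation}
\chi(Q,T)\sim T^{-1-2\alpha/(1-\alpha)},\qquad \alpha\le\tfrac13 .
\label{eq:law}
\end{equation}
For $\mu=1$ these exponents can be anticipated from the ground state of ref.~\cite{FJN}. To our knowledge the relation (\ref{eq:law}), the closed-form solution (\ref{eq:M}) for general $\mu$, the universal ratio (\ref{eq:ratio}) and the correction (\ref{eq:corr}) are new.

The derivation is an asymptotic expansion and not a mathematical proof of order. Its small parameter is the inverse net spin of a correlated segment, which vanishes as $T\to0$. It is controlled for large $S$, and for any $S$ when the impurities are dilute. For $S=\frac12$ with couplings of comparable size, the results are conditional on AFLRO.

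We consider the REHM, $H=-\sum_nJ_n\bm S_n\cdot\bm S_{n+1}$. The signs and magnitudes of the $J_n$ are all independent, and the two signs are equally probable. We choose $\sigma_n=\pm1$ with $\sigma_n\sigma_{n+1}={\rm sgn}\,J_n$, and write $\bm S_n=S\sigma_n\bm I_n$ with unit vectors $\bm I_n$. The action is~\cite{NFSF}
\begin{align}
A={}&{\rm i}S\sum_n\sigma_n\,\omega[\bm I_n]\nonumber\\
&+\int_0^{1/T}\!{\rm d}\tau\sum_nK_n(1-\bm I_n\cdot\bm I_{n+1}),
\label{eq:action}
\end{align}
where $\omega$ is the solid angle and $K_n=S^2|J_n|$. The susceptibility $\chi(Q,T)$ is the response per site to a field coupled to $\sum_n\sigma_nS^z_n$. With a bar denoting the disorder average, we define $\mu$ and $\kappa$ by
\begin{equation}
\overline{{\rm e}^{-t/K}}\simeq1-\kappa t^{\mu}\qquad(t\to0).
\label{eq:mu}
\end{equation}
If $\overline{1/K}$ is finite, then $\mu=1$ and $\rho=1/\kappa$ is the spin stiffness. If ${\rm Prob}(K<k)\simeq(k/K_0)^{\mu_0}$ with $\mu_0<1$, then $\mu=\mu_0$ and $\kappa=\Gamma(1-\mu)K_0^{-\mu}$.

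The second case describes the lightly depleted ladder. There $|J|\propto{\rm e}^{-l/l_0}$, where $l_0$ is the correlation length of the pure ladder and the impurity spacing $l$ is exponentially distributed with mean $\bar l$. Hence $\mu_0=l_0/\bar l$~\cite{SF,Lav}. As in ref.~\cite{NFSF}, we disregard the rare pairs of vacancies that cut the ladder. We also leave aside the marginal case $\mu_0=1$, which has logarithms.

Before solving the model we explain why it has two thermal lengths. Twisting a segment of $L$ sites costs an energy
\[
K_L=\Bigl(\sum_n1/K_n\Bigr)^{-1}\sim(\kappa L)^{-1/\mu}.
\]
The segment has a net spin of order $S\sqrt L$, so it precesses at the much lower frequency $K_L/(S\sqrt L)$. Thus $z=1/2+1/\mu=1/(2\alpha)$. Magnons are thermally excited beyond the length $\ell\sim T^{-2\alpha}$, at which this frequency equals $T$. The staggered direction is lost only at the length $\xi\sim T^{-\mu}\gg\ell$, at which $K_L$ itself equals $T$. The law $T^{-1-2\alpha}$ follows if $\ell$ is used in place of $\xi$.

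The same counting provides the small parameter. Under the rescaling $n\to Ln$, $\tau\to L^z\tau$, both terms of eq.~(\ref{eq:action}) are multiplied in distribution by $\sqrt L$. Each loop at the scale $L$ therefore costs a factor $L^{-1/2}$. An inertial term $(\partial_\tau\bm I)^2$, present in the ladder, is smaller than the terms retained by $L^{-1/\mu}$. The long-wavelength modes are thus harmonic, and short-wavelength fluctuations enter through renormalized parameters. The Berry coefficient $S$ is not renormalized, because the Lieb--Mattis theorem fixes the spin of a segment at $S|\sum_n\sigma_n|$~\cite{LM}. From now on $\kappa$ and $\mu$ denote the renormalized zero-temperature values, and $m$ is the mean ordered moment per site. We return below to effects that the loop expansion misses.

We now solve the harmonic problem. With $\psi_n=I^x_n+{\rm i}I^y_n$, the quadratic action at Matsubara frequency $\nu$ is
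\begin{equation}
A_\nu=\frac12\sum_n\left[{\rm i}\nu S\sigma_n|\psi_n|^2
+K_n|\psi_n-\psi_{n+1}|^2\right].
\label{eq:quad}
\end{equation}
Integrating out the sites to the left of $n$ leaves the on-site term $\frac12y_n|\psi_n|^2$, where ${\rm Re}\,y_n\ge0$ and
\begin{equation}
y_{n+1}={\rm i}\nu S\sigma_{n+1}+\frac{y_n}{1+y_n/K_n}.
\label{eq:riccati}
\end{equation}
The variable $y_n$ is independent of $K_n$ and $\sigma_{n+1}$. Each integration contributes a factor $K_n+y_n$ to the determinant, whose zeros in ${\rm i}\nu$ give the magnon energies. Therefore
\begin{equation}
\gamma(\nu)\equiv\overline{\ln\Bigl(1+\frac yK\Bigr)}
=\frac12\int_0^\infty\!{\rm d}{\cal N}(\epsilon)
\ln\Bigl(1+\frac{\nu^2}{\epsilon^2}\Bigr),
\label{eq:thouless}
\end{equation}
where ${\cal N}(\epsilon)$ is the number of magnon modes per site below the energy $\epsilon$.

As in the theory of random harmonic chains~\cite{Alex}, we introduce $\phi(u)=\overline{{\rm e}^{-uy}}$ for $u\ge0$. Let $\hat B=-u\,{\rm d}^2/{\rm d}u^2$. Differentiation with respect to $r$ verifies that ${\rm e}^{-uy/(1+ry)}={\rm e}^{-r\hat B}{\rm e}^{-uy}$. The stationary distribution of eq.~(\ref{eq:riccati}) then obeys the exact equation
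\begin{equation}
\phi=\cos(\nu Su)\,\overline{{\rm e}^{-\hat B/K}}\,\phi .
\end{equation}
Put $b=2+\mu$. For $\nu\to0$ the relevant range is $u\sim|\nu|^{-2/b}$, where both factors differ from unity by terms of order $|\nu|^{2\alpha}$. Using eq.~(\ref{eq:mu}) we obtain
\begin{equation}
\Bigl(\kappa\hat B^{\mu}+\tfrac12\nu^2S^2u^2\Bigr)\phi=0,
\qquad\phi(0)=1 .
\label{eq:phi}
\end{equation}
The operator $-\hat B$ generates a diffusion that stops at $u=0$, and $-\hat B^\mu$ generates the same diffusion run with a random clock. The $u^2$ term is a killing rate. By the Feynman--Kac formula eq.~(\ref{eq:phi}) has only one bounded solution, so it suffices to exhibit one.

For this purpose we use the moments $M(s)=\overline{y^s}$, analytically continued in $s$. They determine $\phi$ through
\begin{equation}
\phi(u)=\int\frac{{\rm d}s}{2\pi{\rm i}}\,\Gamma(-s)M(s)u^s,
\label{eq:mellin}
\end{equation}
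taken along a vertical line with $-b<{\rm Re}\,s<0$. Writing
\[
(1+y/K)^{-s}=\frac1{\Gamma(s)}\int_0^\infty{\rm d}t\,t^{s-1}{\rm e}^{-t(1+y/K)}
\]
and averaging over $K$ with eq.~(\ref{eq:mu}) gives
\begin{equation}
\overline{(1+y/K)^{-s}}\simeq1-\kappa y^\mu\frac{\Gamma(s+\mu)}{\Gamma(s)}.
\label{eq:avg}
\end{equation}
The Berry term changes $y^s$ on average by $-\frac12\nu^2S^2s(s-1)y^{s-2}$. Equation (\ref{eq:phi}) states that these two changes cancel:
\begin{equation}
\kappa\frac{\Gamma(s+\mu)}{\Gamma(s)}M(s+\mu)
=-\frac{\nu^2S^2}{2}s(s-1)M(s-2).
\end{equation}
The key observation is that $Y(s)=\Gamma(s)M(s)$ obeys a recursion with polynomial coefficients,
\begin{equation}
Y(s+b)=-\frac{\nu^2S^2}{2\kappa}\,s(s+1)^2(s+2)\,Y(s).
\label{eq:rec}
\end{equation}
It is solved by
\begin{equation}
M(s)=c\,y_0^s\,
\frac{\Gamma(\frac sb)\,\Gamma(\frac{1+s}b)\,\Gamma(\frac{2+s}b)}
{\Gamma(s)\,\Gamma(1-\frac{1+s}b)},
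\label{eq:M}
\end{equation}
with
\begin{equation}
y_0(\nu)=\Bigl(\frac{b^4S^2\nu^2}{2\kappa}\Bigr)^{1/b},\quad
c=\frac{\Gamma(1-\frac1b)}{b\,\Gamma(\frac1b)\Gamma(\frac2b)} .
\end{equation}

Indeed, the shift $s\to s+b$ multiplies the numerator of eq.~(\ref{eq:M}) by $s(s+1)(s+2)/b^3$, and multiplies $1/\Gamma(1-\frac{1+s}b)$ by $-(s+1)/b$. The constant $c$ makes $M(0)=1$. The poles of the numerator at $s=0,-1,-2$ are removed by $1/\Gamma(s)$, so $M$ is analytic for ${\rm Re}\,s>-b$. Moreover $\Gamma(-s)M(s)$ decays like ${\rm e}^{-\pi|{\rm Im}\,s|/b}$, up to powers. The contour shifts that turn eq.~(\ref{eq:rec}) into eq.~(\ref{eq:phi}) are therefore allowed, and $\phi$ is bounded, with $\phi(0)=1$ and $\phi\sim u^{-b}$ at large $u$.

The derivative of eq.~(\ref{eq:avg}) at $s=0$ gives $\gamma=\kappa Y(\mu)$. Since $\mu/b=\alpha$ and $2/b=1-\alpha$, the reflection formula reduces this to
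\[
\gamma=\frac{\pi b\,c^2\kappa\,y_0^\mu}{\sin\pi\alpha}.
\]
For ${\cal N}\propto\epsilon^{2\alpha}$ the integral in eq.~(\ref{eq:thouless}) equals $\pi{\cal N}(|\nu|)/(2\sin\pi\alpha)$. Hence
\begin{equation}
{\cal N}(\epsilon)=2b\,c^2\kappa
\Bigl(\frac{b^4S^2\epsilon^2}{2\kappa}\Bigr)^{\alpha}.
\label{eq:N}
\end{equation}
The modes with wavelengths beyond $\xi$ are a vanishing fraction $\ell/\xi$ of those excited. The specific heat per site is thus that of free bosons,
\begin{equation}
C=2\alpha\,\Gamma(2+2\alpha)\,\zeta(1+2\alpha)\,{\cal N}(T).
\label{eq:C}
\end{equation}

We shall also need the averaged local propagator. At the end of a chain it is
\[
G_{\rm e}=\overline{1/y}=M(-1).
\]
In the bulk the two sides contribute independent variables $y$ and $y'$, so that
\[
G=\overline{1/(y+y')}=\int_0^\infty\phi^2\,{\rm d}u .
\]
Parseval's formula expresses $G$ through the product of $\Gamma(p)M(-p)$ and $\Gamma(1-p)M(p-1)$. Most of the Gamma functions cancel, leaving
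\begin{equation}
G=\frac{b^2c^2}{y_0}\!\int\!\frac{{\rm d}p}{2\pi{\rm i}}\,
\Gamma(\tfrac pb)\Gamma(\tfrac{1+p}b)\Gamma(\tfrac{1-p}b)\Gamma(\tfrac{2-p}b)
\end{equation}
along ${\rm Re}\,p=\frac12$. Barnes' first lemma evaluates this integral, and we find
\begin{align}
G(\nu)&=\frac b{y_0}\,
\frac{\Gamma(1-\frac1b)^2\,\Gamma(\frac3b)}{\Gamma(\frac1b)\,\Gamma(\frac4b)},
\nonumber\\
G_{\rm e}(\nu)&=\frac b{y_0}\,\frac{\Gamma(1-\frac1b)^2}{\Gamma(\frac2b)} .
\label{eq:G}
\end{align}

Two limits provide independent checks. For $\mu=1$, eq.~(\ref{eq:phi}) is the Airy equation. Equation (\ref{eq:N}) then gives ${\cal N}=0.319\,(S\epsilon/\rho)^{2/3}$, which for each of the two magnon branches is the known band-edge result for a white-noise potential~\cite{Hal,DG}. For $\mu\to0$ every link is either rigid or broken, and $\phi=(1+\nu^2S^2u^2/2\kappa)^{-1}$ is the characteristic function of the net spin of a rigid piece. Direct integration gives $G=\pi/y_0$ and $G_{\rm e}=2\pi/y_0$, in agreement with eq.~(\ref{eq:G}).

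Equation (\ref{eq:G}) shows that the ordered state is stable against long-wavelength fluctuations for every $\mu>0$. The fraction of the moment removed by the modes below the frequency $\nu$ is
\begin{equation}
\int_{-\nu}^{\nu}\frac{{\rm d}\nu'}{2\pi}\,G(\nu')
=\frac{\nu\,G(\nu)}{\pi\alpha}\propto\nu^{\alpha}.
\end{equation}
It vanishes as $\nu\to0$, whereas in the pure ladder the same integral diverges logarithmically. This extends the argument of ref.~\cite{FJN} to chains with zero stiffness.

Now we turn to the susceptibility. At temperature $T$ the modes with $\nu=2\pi Tj\ne0$ are correlated only over the length $1/\gamma(2\pi T)\sim\ell\ll\xi$. They can be integrated out, as for a clean ferromagnet~\cite{RS}. The remaining static field has no Berry phase and is a classical Heisenberg chain. Its correlation function is $\prod_n{\cal L}(K_n/T)$, with ${\cal L}(k)=\coth k-1/k$~\cite{Fisher}, and weak links give it a power-law correlation length~\cite{TC}. The average correlation decays at the rate $1/\xi=\overline{1-{\cal L}(K/T)}$. For $0<\mu<1$,
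\[
\int_0^\infty\!{\rm d}k\,k^{\mu-1}[1-{\cal L}(k)]=-2^{1-\mu}\Gamma(\mu)\zeta(\mu),
\]
and therefore
\begin{equation}
\frac1\xi=D\kappa T^\mu,\qquad
D=-\frac{2^{1-\mu}\Gamma(1+\mu)\zeta(\mu)}{\Gamma(1-\mu)} .
\label{eq:xi}
\end{equation}
For $\mu=1$ one has directly $1/\xi=\kappa T$, which is also the limit of this formula. Summing the correlations gives
\begin{equation}
\chi(Q,T)=\frac{2m^2\xi}{3T}=\frac{2m^2}{3D\kappa}\,T^{-1-\mu}.
\label{eq:chi}
\end{equation}
Equations (\ref{eq:C}) and (\ref{eq:chi}) are the laws (\ref{eq:exponents}) with their amplitudes.

In the uniform susceptibility the average over the $\sigma_n$ removes all cross terms, and we recover the Curie law $\chi(0,T)=S^2/3T$ of ref.~\cite{SF}. Eliminating $\kappa$ and $S$, we find that as $T\to0$
\begin{align}
&\frac{C^{\,2+\mu}\,\xi^2}{[3T\chi(0,T)]^{\mu}}\nonumber\\
&\to\frac1{D^2}\Bigl(\frac{b^4}2\Bigr)^{\mu}
\bigl[4\mu c^2\,\Gamma(2+2\alpha)\zeta(1+2\alpha)\bigr]^{b}.
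\label{eq:ratio}
\end{align}
This number depends only on $\mu$, which is itself fixed by the exponent of $C$. It equals $0.314$ for $\mu=1$. The relation therefore has no adjustable parameter.

The solution also gives the first quantum correction to eq.~(\ref{eq:chi}). The non-static modes reduce the moment by the fraction $T\sum_{j\ne0}G(2\pi Tj)$, of which the zero-temperature integral is already contained in $m$. Since $G\propto|\nu|^{\alpha-1}$, the difference between the sum and the integral is
\begin{equation}
\Delta=2\zeta(1-\alpha)\,T\,G(2\pi T)\propto-T^{\alpha}.
\label{eq:Delta}
\end{equation}
Thus $m\to m(1-\Delta)$. We define $\Delta_{\rm e}$ in the same way from $G_{\rm e}$.

To correct $\xi$, consider a bond across which the static field turns by an angle $\vartheta$. Let $\psi$ and $\psi'$ be the fluctuations at its ends, and let the subscript 1 denote the component in the plane of the turn. To quadratic order, the $\vartheta$-dependent part of the bond energy that survives averaging over the non-static modes is
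\begin{equation}
-K\cos\vartheta\,
\bigl[1-\tfrac12|\psi|^2-\tfrac12|\psi'|^2+\psi_1\psi_1'\bigr].
\end{equation}
For $\mu=1$ the thermal modes vary slowly across the bond. The last term then cancels half of the preceding two, and $\rho\to\rho(1-\Delta)$. For $\mu<1$ the length $\xi$ is set by links with $K\sim T\ll y_0(2\pi T)$. The non-static modes see such a link as a cut, so the last term drops out. Then $K\to K(1-2\Delta_{\rm e})$ on average, and $\kappa\to\kappa(1+2\mu\Delta_{\rm e})$. Equation (\ref{eq:chi}) is therefore multiplied by
\begin{equation}
\begin{cases}
1-3\Delta=1+2.89\,(T/S^2\rho)^{1/3}&(\mu=1),\\[2pt]
1-2\Delta-2\mu\Delta_{\rm e}&(\mu<1).
\end{cases}
\label{eq:corr}
\end{equation}
Corrections to the limiting form (\ref{eq:mu}) add non-universal terms, such as $T^{1-\mu}$, which can be larger when the weak links are nearly marginal.

As a check, we apply the same steps to the clean ferromagnet, for which $G={\rm Re}\,[4{\rm i}\nu SK]^{-1/2}$. The factor $1-3\Delta$ becomes
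\[
1-\frac{3\zeta(\frac12)}{2S}\sqrt{\frac{T}{\pi JS}},
\]
which is Takahashi's result~\cite{Tak}.

Let us now examine what the expansion omits and where it applies. Equation (\ref{eq:phi}) treats the net spin of a segment as continuous. A segment of length $L$ has exactly zero net spin with probability of order $L^{-1/2}$. If it is also bounded by sufficiently weak links, it forms a singlet. Its moments are then lost, and its neighbors are joined by a still weaker link. These probabilities are summable over the scales $L=2^k$. Such events therefore renormalize $m$ and $\kappa$, and may lower $\mu$, but do not change the form of the long-distance theory. We have not calculated these renormalizations at finite $S$. There are three regimes in which the short scales are under control.

First, for large $S$ the loop expansion holds from the lattice scale on. A singlet requires links weaker than the internal ones by a factor of order $S^{-2}$. As $S\to\infty$ we thus have $m/S\to1$ and $\mu\to\min(1,\mu_0)$, and all the formulas above are explicit.

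Second, for dilute impurities, $\mu_0\ll1$, neighboring couplings differ greatly. The decimation of ref.~\cite{West} is then accurate for any $S$, up to a length that diverges as $\mu_0\to0$. A ferromagnetic step leaves the local moments unchanged. When spins $S_1>S_2$ are joined antiferromagnetically into $S'=S_1-S_2$, the projection theorem multiplies their moments by
\[
\frac{S'(S_1+1)}{S_1(S'+1)}\quad\text{and}\quad\frac{S'}{S'+1},
\]
respectively. Since $S'\sim\sqrt L$ and a cluster takes part in a finite number of steps on average while $L$ doubles, the losses are summable. The spin-$\frac12$ chain thus enters the large-spin regime with $m>0$, and our results apply with $\mu\le\mu_0$.

Third, consider the ladder with $l_0\gg\bar l$. Up to the length $\bar l$ the coupling of the $\sigma$ model runs as in the pure ladder, $1/g(l)=(2\pi)^{-1}\ln(l_0/l)$, and the staggered moment is proportional to $1/g(l)$~\cite{Pol}. Beyond $\bar l$ the Berry phases stop this flow while $g$ is still small. To logarithmic accuracy both the stiffness and the moment per unit length are then proportional to $\ln(l_0/\bar l)$. Hence $\mu=1$, and the susceptibility per unit length is
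\begin{equation}
\chi(Q,T)\propto T^{-2}\ln^3(l_0/\bar l).
\end{equation}

\begin{table*}
\centering
\caption{Low-temperature behavior of unfrustrated spin chains, omitting logarithms. The second and third rows replace the random-exchange class of ref.~\cite{NFSF}.}
\label{tab:classes}
\begin{tabular}{llllll}
\hline
class & $z$ & magnon length $\ell$ & correlation length $\xi$ & $C$ & generalized susceptibility\\
\hline
ferromagnet & $2$ & $T^{-1/2}$ & $T^{-1}$ & $T^{1/2}$ & $T^{-2}$\\
REHM, $\mu=1$ & $3/2$ & $T^{-2/3}$ & $T^{-1}$ & $T^{2/3}$ & $T^{-2}$\\
REHM, $\mu<1$ & $1/2+1/\mu$ & $T^{-2\mu/(2+\mu)}$ & $T^{-\mu}$ & $T^{2\mu/(2+\mu)}$ & $T^{-1-\mu}$\\
antiferromagnet (half-integer $S$) & $1$ & $T^{-1}$ & $T^{-1}$ & $T$ & $T^{-1}$\\
\hline
\end{tabular}
\end{table*}

The results are collected in Table~\ref{tab:classes}. The two lengths separate whenever the net spin of a segment grows with its size. With finite stiffness, random Berry phases make the susceptibility as singular as that of a ferromagnet.

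Finally, we comment on the spin-$\frac12$ chains studied numerically, which lie outside the three controlled regimes. Li {\it et al.}\ found $z\approx2.27$ for bimodal couplings and $z\approx3.0$ for a box distribution~\cite{LSS}. Our solution shows that $z>3/2$ is compatible with AFLRO. If these chains are ordered, their values correspond to $\mu\approx0.56$ and $0.40$, and we predict $\chi(Q,T)\sim T^{-1.56}$ and $T^{-1.40}$. The correction (\ref{eq:corr}) is positive and decays slowly. Even for $\mu=1$ it is still about 30\% at $T=10^{-3}S^2\rho$. It lowers the apparent exponent, which is the direction of the slow growth seen in ref.~\cite{Fri}. This does not establish order in these chains. In particular, the transverse correlation exponent of ref.~\cite{LSS} agrees with our power-counting value $1/2$ for bimodal couplings ($0.49$), but not for the box distribution ($0.66$). Equation (\ref{eq:ratio}) offers a direct test.

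In summary, we have solved the low-energy theory of a spin gap system with random Berry phases for any weak-link exponent. The specific heat is set by the thermal magnon length, and the staggered susceptibility by a much longer classical correlation length. The susceptibility therefore diverges as $T^{-1-2\alpha/(1-\alpha)}$, and as $T^{-2}$ when the stiffness is finite. The amplitudes and the first quantum correction are given in closed form in terms of the zero-temperature parameters $m$, $\kappa$ and $\mu$.

\end{document}
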